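# A Simple Deterministic Construction of Quadtrees from Presorted Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Building a compressed quadtree on $n$ planar points takes $\Theta(n\log n)$ time on the Real RAM. Van der Hoog, Rotenberg, Spalding-Jamieson and Wulf showed that expected time $O(n\sqrt{\log n})$ suffices when the points arrive sorted along both axes. Their proof runs an implicit skip list on a range successor structure for the Word RAM, whose instructions it then simulates.

We give a short, self-contained proof that needs only lists, a grid and bucket sort. It also gives a stronger theorem: the same tree can be built deterministically in $O(n\log\log n)$ time, in any fixed dimension. In the plane, known reductions carry this bound over to Delaunay triangulations, Voronoi diagrams and Euclidean minimum spanning trees.

## 1 Introduction

The $\Omega(n\log n)$ lower bounds for many geometric structures come from sorting, so one may hope to avoid them when the input is already sorted. Aggarwal, Guibas, Saxe and Shor [1] raised this issue for Voronoi diagrams. Djidjev and Lingas [8] proved that one sorted order does not help. Chew and Fortune [7] used two sorted orders to obtain $O(n\log\log n)$ time for triangular distance functions, and left the Euclidean case open.

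Van der Hoog, Rotenberg, Spalding-Jamieson and Wulf [9] settled that case. Their main theorem builds a compressed quadtree from the two sorted orders in expected $O(n\sqrt{\log n})$ time. To our knowledge, theirs is the only previous proof. It finds every split by an exponential search in an implicit random skip list. Each search step queries the range successor structure of Belazzougui and Puglisi [3], simulated on the Real RAM, and a recurrence for unbalanced splits bounds the total cost. This suggests a question:

> Does a fast quadtree construction from presorted points need fast range searching at all?

**Equivalence.** Löffler and Mulzer [10], building on Buchin and Mulzer [5], turn a compressed quadtree into a Delaunay triangulation in deterministic linear time. We can therefore concentrate on quadtrees. Appendix A mentions further related work.

**Contribution and results.** We show that a range structure with query time $t\approx n^{2/3}$ is enough, and a plain grid provides one. With a constant number of queries we fetch the $t$ outermost points on each side of a square. These points determine a whole path of the quadtree, and every square at the end of that path has lost at least $t$ points. After $O(n/t)$ such paths, and so after $O(n)$ time, only squares with $O(t)$ points remain. We recurse on these.

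The result is Theorem 6, whose proof uses no outside result. It implies the main theorem of [9]. It also answers the questions on derandomisation, running time and higher-dimensional quadtrees that conclude the arXiv version of [9].

| | Time | Dimension | Tools |
|---|---|---|---|
| [9] | $O(n\sqrt{\log n})$, expected | 2 | range successors, Word RAM simulation, skip lists |
| Theorems 6 and 8 | $O(n\log\log n)$, worst case | any fixed $d$ | grid, lists, bucket sort |

Three ingredients are borrowed. That four extreme points suffice to split a node, and can be obtained by range searching, is the basis of the algorithm in [9]. Peeling points off the ends of sorted lists along one path, and then presorting all subproblems in one pass, comes from the fair split tree construction of Callahan and Kosaraju [6]. Grids with equally full rows and columns are standard in range searching; see, for example, [2]. Our addition is to run the peeling on lists of length only $t$, guided by a point that lies in none of them.

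## 2 Preliminaries

**Presorting.** Let $P$ be a set of $n$ points in the plane. A *presorting* of $P$ consists of arrays $A_x$ and $A_y$ that list $P$ by $x$- and by $y$-coordinate, and the permutation $\pi$ with $A_x[i]=A_y[\pi(i)]$. Ties may be ordered arbitrarily.

The two arrays and their reversals give four *directions*: left-to-right, right-to-left, bottom-to-top and top-to-bottom. The *extreme points* of a nonempty subset of $P$ are its first points in these four directions.

**The Real RAM.** We use the model of [9]. Arithmetic and comparisons take constant time, only integers can serve as addresses, and there is no rounding or integer division. All integers in our algorithm have value $O(n)$.

**Compressed quadtrees.** A *square* is a product of two intervals of equal length, each of which contains its lower endpoint and may contain its upper endpoint. Its two midlines divide it into four disjoint *quadrants*. Points on a midline belong to the right or upper side. We build the tree defined in [9].

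**Definition 1.** Let $B$ be a square containing $P$. The *compressed quadtree* $T(B,P)$ has root $B$, which is a leaf if $|P|\le1$. Otherwise:

1. If one quadrant $Q$ of $B$ contains $P$, then $B$ has the single subtree $T(B',P)$, where $B'\subseteq Q$ is a smallest square containing $P$.
2. If not, $B$ has the four subtrees $T(Q,P\cap Q)$, one for each quadrant $Q$.

The position of $B'$ need not be unique. Any rule that chooses it in constant time from $Q$ and the extreme points will do. For example, let $\sigma$ be the larger of the width and height of $P$, and let $(q_x,q_y)$ be the lower left corner of $Q$. If $Q$ has side $\sigma$, take $B'=Q$. Otherwise take the closed square of side $\sigma$ with lower left corner $(\max\{q_x,x_{\max}-\sigma\},\max\{q_y,y_{\max}-\sigma\})$, where $x_{\max}$ and $y_{\max}$ are the largest coordinates in $P$.

We use only the following properties of the tree.

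**Observation 2.**

(a) *The subtree at a node $C$ is $T(C,P\cap C)$. The children of an inner node $C$ are either its four quadrants or one square inside $C$ that contains $P\cap C$. They can be computed in constant time from $C$ and the extreme points of $P\cap C$.*

(b) *The tree has $O(n)$ nodes.*

*Proof.* Part (a) follows from the definition, because a quadrant contains a set exactly when it contains the extreme points of that set. For (b), a node of type 2 has at least two nonempty children, so there are at most $n-1$ such nodes. The child of a node of type 1 has points on two opposite sides, so it is of type 2. ∎

## 3 A deterministic $O(n\log\log n)$ time algorithm for quadtree construction

Put $g=\lceil n^{1/3}\rceil$ and $t=g^2$. We find $g$ by counting upwards. Our only data structure is the following, which we construct in Section 4.

**Lemma 3.** *A presorting of $P$ can be preprocessed in $O(n)$ time so that the following query takes $O(t)$ time. Given a square $C$, a direction and an integer $1\le k\le5t$, list in order the first $k$ points of $P\cap C$ in that direction, or all of them if there are fewer.*

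Call a node *heavy* if it contains at least $5t$ points, and *light* otherwise. One query with $k=5t$ tells us which is the case, and lists all points of a light node.

**Walking down from a heavy node.** The next lemma is the core of the proof.

**Lemma 4.** *Let $C$ be a heavy node with $m$ points. In $O(t+r)$ time we can construct a descending path $C=C_0,\dots,C_r$ and all children of its nodes, such that:*

(a) *for $i<r$, every child of $C_i$ other than $C_{i+1}$ is light, and its points are reported;*

(b) *every child of $C_r$ contains at most $m-t$ points.*

*Proof.* For each of the four directions, fetch the list of the first $t$ points of $P\cap C$. Then fetch $5t$ points of $P\cap C$, and mark the list entries to find among them a *pivot* $p$ that is in none of the four lists.

We walk towards $p$, deleting points from the fronts of the lists. On arrival at $C_i$, the following invariant holds:

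> The pivot and the heads of all four lists lie in $C_i$, and every deleted point lies outside $C_i$.

This is true for $C_0$. It implies that the four heads are the extreme points of $P\cap C_i$. Also, $C_i$ is not a leaf, since it contains both $p$ and a head. One step of the walk is as follows.

1. Compute the children of $C_i$ by Observation 2(a). Let $D$ be the child that contains $p$.
2. From each list, delete the head repeatedly until it lies in $D$ or the list is empty.
3. If some list is empty, stop with $r=i$. Otherwise continue with $C_{i+1}=D$.

The invariant is preserved. There are at most $4t$ deletions in total, so the walk takes $O(t+r)$ time.

Now let $E\ne D$ be a child of $C_i$. A midline of $C_i$ separates $E$ from $D$. By symmetry, assume that $E$ is on its left and $D$ on its right.

For (a), let $i<r$. After step 2, the head of the left-to-right list lies in $D$. Every point of $P\cap E$ precedes this head, so it was in that list and has been deleted. Hence $|P\cap E|\le t$. These points lie in $C_i$, so they were not deleted in an earlier step. We therefore report all of them by assigning each point of $C_i$ deleted in this step to the child that contains it.

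For (b), let $i=r$. The child $D$ contains none of the $t$ points of the list that became empty. The $t$ points originally in the right-to-left list are all at least as far right as $p\in D$, so $E$ contains none of them. ∎

**One round.** Repeated walks remove all heavy nodes in linear time.

**Lemma 5.** *Given a presorting of $P$, we can construct in $O(n)$ time a top part of $T(B,P)$ whose leaves are all light, together with a presorting of the points in each of these leaves.*

*Proof.* Build the structure of Lemma 3 and *process* the root as follows. If the node is light, make it a leaf of the top part and list its points. If it is heavy, walk from it using Lemma 4, make the nodes in part (a) leaves of the top part, and process each child of $C_r$.

The walks form a tree, in which the successors of a walk are the walks that start at children of its last node. We count them by their number of successors.

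- Walks with no successor start in disjoint heavy squares, so there are at most $n/(5t)$ of them.
- Walks with two or more successors are no more numerous than those with none.
- A walk with exactly one successor has at least $t$ points that the successor does not inherit, by Lemma 4(b). These point sets are disjoint for different walks, so there are at most $n/t$ such walks.

Thus there are $O(n/t)$ walks, and $O(n/t)$ nodes are processed. No node lies on two walks, so the path lengths sum to $O(n)$ by Observation 2(b). The total time is $O(n/t)\cdot O(t)+O(n)=O(n)$.

Every point has now been reported with its leaf. Scan $A_x$ and then $A_y$, appending each point to the corresponding array of its leaf and recording its position there. This gives all the presortings in $O(n)$ time. ∎

**Theorem 6.** *Given a presorting $(A_x,A_y,\pi)$ of $n$ points $P$ in a square $B$, the compressed quadtree $T(B,P)$ can be constructed deterministically in $O(n\log\log n)$ time on the Real RAM.*

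*Proof.* Fix a constant $n_0\ge2$ such that $5\lceil n^{1/3}\rceil^2\le n^{3/4}$ for all $n\ge n_0$. If $n<n_0$, follow Definition 1 directly, in constant time. Otherwise apply Lemma 5 and recurse on every leaf of the top part that has at least two points, choosing $g$ and $t$ afresh in each call. By Observation 2(a), the result is $T(B,P)$.

Calls at the same recursion depth have disjoint point sets, so together they take $O(n)$ time. A call at depth $j$ has at most $n^{(3/4)^j}$ points, so the depth is $O(\log\log n)$. ∎

If no square $B$ is given, the ends of $A_x$ and $A_y$ provide one in constant time.

## 4 Range queries with a grid

*Proof of Lemma 3.* Cut $A_x$ into *columns* of $t$ consecutive points, where the last may be shorter. Cut $A_y$ into *rows* in the same way. Since $gt\ge n$, there are at most $g$ of each. Using counters and $\pi$, record for every point its column, its row and its position in each.

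A *cell* is the set of points in a given column and a given row. Distribute the points into a table of $g^2=t$ lists, one for each cell. All of this takes $O(n)$ time.

Consider a query, by symmetry in the left-to-right direction. Call a column *relevant* unless its last point is left of $C$ or its first point is right of $C$. Define relevant rows likewise. Every point of $P\cap C$ lies in a relevant column and a relevant row.

Go through the relevant columns from left to right. In each, scan the cells in relevant rows and collect the points that lie in $C$. Stop at the end of a column once at least $k$ points have been collected. The collected set then contains the answer and has fewer than $k+t\le6t$ points.

Among the relevant columns, only the first and the last can contain a point outside the $x$-range of $C$. The same holds for the rows and the $y$-range. So at most $4t$ points are scanned without being collected. At most $t$ cells are visited, and hence the scan takes $O(t)$ time.

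Finally, bucket sort the collected points by their position within their column, and then stably by column. This takes $O(t)$ time and puts them in the order of $A_x$. Return the first $k$, or all of them if there are fewer. ∎

## 5 Proximity structures and higher dimensions

### 5.1 Proximity structures

For a constant $a>1$, an *$a$-compressed quadtree* is one in which each inner node either splits into its four quadrants or has one child that contains all its points and is smaller by a factor of at least $a$. Löffler and Mulzer [10] prove the following for sufficiently large constant $a$. Given such a tree of linear size for a planar point set in general position, the Euclidean minimum spanning tree and the Delaunay triangulation can be computed in deterministic linear time.

**Corollary 7.** *Given a presorting of $n$ planar points in general position, their Delaunay triangulation, Voronoi diagram and Euclidean minimum spanning tree can be constructed deterministically in $O(n\log\log n)$ time.*

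*Proof.* Change Definition 1 as follows. Let $\sigma$ be the side of a smallest square containing the points of an inner node $C$. If the side of $C$ is at least $a\sigma$, give $C$ such a square inside it as its only child. Otherwise split $C$ into its quadrants.

Observation 2(a) still holds. So does Observation 2(b): every compression is followed by a split that separates points, and at most $\log_2a$ consecutive splits can fail to do so. The proof of Theorem 6 uses nothing else about the tree, so it builds this $a$-compressed quadtree in the same time. Now apply [10], and dualise to obtain the Voronoi diagram. ∎

### 5.2 Higher dimensions

In $\mathbb R^d$, a presorting consists of $d$ sorted arrays and the permutations between them. Definition 1 applies to cubes and their $2^d$ orthants.

**Theorem 8.** *For fixed $d$, the compressed quadtree of $n$ presorted points in $\mathbb R^d$ can be constructed deterministically in $O(n\log\log n)$ time.*

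*Proof.* Put $g=\lceil n^{1/(d+1)}\rceil$ and $t=g^d$, and replace the threshold $5t$ by $(2d+1)t$. Cut each array into at most $g$ slabs of at most $t$ points. This gives at most $t$ cells. A query scans at most $2dt$ points without collecting them, so Lemma 3 holds.

Lemma 4 holds with $2d$ lists, since any two orthants are separated by an axis-parallel hyperplane through the centre. Lemma 5 follows as before. For large $n$ we have $(2d+1)t\le n^{(d+1)/(d+2)}$, so the recursion again has depth $O(\log\log n)$. ∎

## 6 Conclusion and Open Problems

Each level of our recursion takes linear time, so the factor $\log\log n$ comes entirely from the number of levels. We do not know whether it can be removed. For each fixed $\pi$ there is a decision tree of linear depth [5, 9], so counting comparisons cannot rule out a linear-time algorithm.

Our walks also rely on a split being determined by the extreme points. KD-trees split at medians, and our argument does not improve the expected $O(n\sqrt{\log n})$ bound given for them in [9].

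## A Further related work

Many quadtree algorithms align every compressed square with the subdivision of the root, which requires rounding or bit operations on coordinates. De Berg, Conradi, van der Hoog and Rotenberg [4] survey these conventions and give a dynamic quadtree for the Real RAM with $O(\log n)$ update time. Like [9] and [10], we allow unaligned compressed squares and never round a coordinate.
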